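\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cr}{\mathcal{C}_r}
\newcommand{\g}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\jet}{\partial^{\le 2}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\begin{document}
\title[Stability of Cylinders under Surface Diffusion]
{A Direct Proof of Stability and Instability of Cylinders
under Surface Diffusion}
\author{Claude}
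\date{Autonomous unpublished manuscript}

\begin{abstract}
LeCrone and Simonett proved that a cylinder of radius $r$ is exponentially
stable under the surface diffusion flow, with respect to
$2\pi$--axially--periodic perturbations, if $r>1$, and unstable if $r<1$.
We give a short proof, in the same little--H\"older spaces, which quotes no
result on evolution equations. One contraction produces the global solution
together with its limiting cylinder, and one integral inequality gives both
uniqueness and instability. The same inequality shows that the admissible
rates of convergence are exactly $0<\omega<\min\{1-r^{-2},12r^{-4}\}$.
For $r>2$ this corrects the range originally stated.
\end{abstract}

\maketitle

\section{Introduction}

A family of embedded surfaces $\Gamma(t)\subset\R^3$ moves by surface
diffusion if
\begin{equation}\label{SDF}
  V=\Delta_{\Gamma(t)}\cH_{\Gamma(t)},\qquad \Gamma(0)=\Gamma_0 .
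\end{equation}
In this equation $V$ is the outward normal velocity, $\Delta_\Gamma$ is the
Laplace--Beltrami operator, and $\cH_\Gamma$ is the sum of the principal
curvatures, taken positive on spheres. The law was proposed by
Mullins~\cite{Mu57}. Every surface of constant mean curvature is an
equilibrium, and the stability of such surfaces has been studied by
Escher, Mayer, and Simonett~\cite{EMS98} for spheres, by
Bernoff, Bertozzi, and Witelski~\cite{BBW98} and
LeCrone and Simonett~\cite{LS13} for surfaces of revolution, and by
Acerbi, Fusco, Julin, and Morini~\cite{AFJM19} and
Diana, Fusco, and Mantegazza~\cite{DFM23} for strictly stable sets in flat tori.

This article concerns the cylinder
\[
  \Cr:=\{(x,y,z)\in\R^3: y^2+z^2=r^2\}
\]
and its perturbations of period $2\pi$ in $x$, with no rotational symmetry
assumed. Put
\begin{equation}\label{gap}
  \lambda(r):=\min\{1-r^{-2},\,12r^{-4}\}.
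\end{equation}
We prove
\begin{itemize}
\item[(a)] global existence and convergence to a nearby cylinder, at any
  exponential rate $\omega\in(0,\lambda(r))$, for small perturbations of $\Cr$
  with $r>1$;
\item[(b)] instability of $\Cr$ for $0<r<1$;
\item[(c)] failure of the estimate in (a) for every $\omega\ge\lambda(r)$.
\end{itemize}
Statements (a) and (b), made precise in Theorem~\ref{main}, are the main
theorem of LeCrone and Simonett \cite[Theorem 4.3]{LS16}. The range of rates
stated there is $0<\omega<1-r^{-2}$, which agrees with (a) when $1<r\le2$.
When $r>2$ the elliptical deformation $\cos2\theta$ of the cross section
decays more slowly than the axial mode $\cos x$, and (c) shows that the
additional rates are not valid. Thus we prove every case of that theorem which
is true, and we disprove the others.

The proof in \cite{LS16} has four substantial inputs: well--posedness through
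continuous maximal regularity on manifolds \cite{CS01,SS14}, a center manifold
theorem \cite{Si95} to identify the nearby equilibria, the generalized
principle of linearized stability of Pr\"uss, Simonett, and Zacher
\cite{PSZ09a,PSZ09b}, and the axisymmetric instability theorem of \cite{LS13}.
The center manifold can be avoided by \cite[Remarks 2.2]{PSZ09a}.
The stability principle has since been extended to rougher data by LeCrone and
Simonett \cite{LS20}, and to general interpolation spaces by Matioc and Walker
\cite{MW26}. Its proofs in \cite{PSZ09a,MW26} start from a local existence
theory, flatten the manifold of equilibria, control the resulting coupled
system by a continuation argument, and finally identify the limit.

None of these steps is needed below. For (a), we seek the solution as a fixed
but unknown cylinder plus an exponentially decaying remainder, and we find
both by one contraction on $[0,\infty)$. For (b) and (c), two integrations by
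parts show that an indefinite quadratic form is monotone along differences of
small solutions; this also gives uniqueness. Beyond Banach's fixed point
theorem and elementary Fourier analysis, the only result we quote is the
dyadic description \eqref{LP} of H\"older norms.

The devices themselves are classical. The contraction is of Lyapunov--Perron
type. Sattinger \cite{Sa76} treated the limit as an additional unknown in the
stability theory of traveling waves, and the closest precedent in the
quasilinear setting is the construction of stable foliations by Pr\"uss,
Simonett, and Wilke \cite{PSW13}, which rests on maximal $L_p$--regularity.
Our linear estimate is a constant coefficient case of weighted continuous
maximal regularity, cf.\ \cite{CS01}; we prove it by the frequency localization
familiar for the heat equation \cite[Lemma 2.4]{BCD11}. The quadratic form is a
Lyapunov--Chetaev function, of the kind used for the cone condition in the
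theory of inertial manifolds, see Zelik \cite{Ze14}. What we add is the
observation that these devices suffice for the whole theorem, together with
the exact range of rates.

\section{The Flow over a Cylinder}

Throughout, we fix $r>0$, $\alpha\in(0,1)$, and $\mu\in[1/2,1]$ such that
\[
  s:=4\mu+\alpha\notin\Z .
\]
Note that $2+\alpha\le s\le4+\alpha$. Let $\T:=\R/2\pi\Z$. For noninteger
$\sigma>0$, the little--H\"older space $bc^\sigma$ is the closure of
$C^\infty(\T^2)$ in the H\"older space $C^\sigma(\T^2)$, with norm
$\|\cdot\|_\sigma$. It is called $bc^\sigma_{2\pi,per}(\Cr)$ in \cite{LS16}.
We write $(\cdot|\cdot)$ for the inner product of $L_2(\T^2)$, $H^2$ for the
Sobolev space, and $\jet v:=(\partial^\beta v)_{|\beta|\le2}$.

\subsection{The Equation for the Height Function}

A function $\rho>-r$ on $\T^2$ determines the surface
\[
  \Gamma(\rho):=\{(x,R\cos\theta,R\sin\theta): x\in\R,\ \theta\in\T\},
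  \qquad R:=r+\rho(x,\theta).
\]
The determinant and the inverse of its metric are
\[
  \g=R^2(1+\rho_x^2)+\rho_\theta^2,\qquad
  [g^{ij}]=\frac1\g
  \begin{bmatrix}R^2+\rho_\theta^2&-\rho_x\rho_\theta\\
  -\rho_x\rho_\theta&1+\rho_x^2\end{bmatrix}.
\]
With summation over $i,j\in\{x,\theta\}$, its mean curvature and normal
velocity are
\[
  \cH(\rho)=\frac1{\sqrt\g}\Big(1+\frac{\rho_\theta^2}{\g}
     -R\,g^{ij}\partial_i\partial_j\rho\Big),
  \qquad V=\frac{R\rho_t}{\sqrt\g}.
\]
Hence \eqref{SDF} takes the form
\begin{equation}\label{SD}
  \rho_t=G(\rho):=\frac1R\,
  \partial_i\big(\sqrt\g\,g^{ij}\partial_j\cH(\rho)\big),
  \qquad\rho(0)=\rho_0 .
\end{equation}

Let $J$ be an interval with minimum $0$, let $\dot J:=J\setminus\{0\}$, and let
$E$ be a Banach space. If $\mu<1$, then $C_{1-\mu}(J,E)$ consists of those
$u\in C(\dot J,E)$ for which $t^{1-\mu}u(t)\to0$ as $t\to0$. If $\mu=1$, it is
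$C(J,E)$. A \emph{solution} on $J$ is a function $\rho>-r$ which satisfies
\eqref{SD} and has the regularity
\[
  \rho\in C(J,bc^s)\cap C_{1-\mu}(J,bc^{4+\alpha})\cap C^1(\dot J,bc^\alpha),
  \qquad \rho_t\in C_{1-\mu}(J,bc^\alpha).
\]
This is the class of solutions considered in \cite{LS16}. The volume enclosed
over one period, $\Vol(\rho):=\frac12\int_{\T^2}R^2$, is constant along
solutions, because $R\,G(\rho)$ is a divergence.

\subsection{Linearization and Nearby Cylinders}

Let $\Delta:=\partial_x^2+r^{-2}\partial_\theta^2$. To first order,
$\cH(\rho)=r^{-1}-(\Delta+r^{-2})\rho$. Since $\cH(0)$ is constant, the
linearization of $G$ at $0$ is $-A$, where
\[
  A:=\Delta(\Delta+r^{-2}).
\]
This operator multiplies $e^{i(mx+n\theta)}$ by
\[
  a(m,n):=(m^2+r^{-2}n^2)(m^2+r^{-2}n^2-r^{-2})\ \ge\ -r^{-4}/4 .
\]
In particular, $A$ vanishes on $N:=\operatorname{span}\{1,\cos\theta,\sin\theta\}$.
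We have $a(0,n)=r^{-4}n^2(n^2-1)$, and if $r>1$ then
$a(m,n)\ge a(1,0)=1-r^{-2}$ for all integers $m\ne0$ and $n$.
So for $r>1$ the smallest eigenvalue of $A$ on $N^\perp$ is the number
$\lambda(r)>0$ of \eqref{gap}, with eigenfunction $\cos x$ or $\cos2\theta$.

For small $p=p_0+p_1\cos\theta+p_2\sin\theta\in N$, the cylinder of radius
$r+p_0$ about the axis $(y,z)=(p_1,p_2)$ has the height function
\[
  c(p):=p_1\cos\theta+p_2\sin\theta
   +\sqrt{(r+p_0)^2-(p_1\sin\theta-p_2\cos\theta)^2}-r .
\]
It is smooth in $(p,\theta)$, and
\begin{equation}\label{cyl}
  G(c(p))=0,\qquad c(0)=0,\qquad c'(0)p=p .
\end{equation}
We fix any norm $|\cdot|$ on $N$.

\subsection{Structure of the Nonlinearity}

We need two facts about the difference between $G$ and $-A$.

\begin{lemma}\label{structure}
{\rm (a)} For $(p,v)$ near $0$ in $N\times bc^{2+\alpha}$ there are operators
\[
  B(p,v)=\sum_{|\beta|\le4}b_\beta(p,\theta,\jet v)\,\partial^\beta,
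\]
with smooth functions $b_\beta$, such that $B(0,0)=0$ and
\begin{gather}
  G(c(p)+v)=-Av+B(p,v)v\qquad\text{if } v\in bc^{4+\alpha},\label{factor}\\
  \|B(p,v)-B(\tilde p,\tilde v)\|_{\mathcal L(bc^{4+\alpha},bc^\alpha)}
  \le C\big(|p-\tilde p|+\|v-\tilde v\|_{2+\alpha}\big).\label{Lip}
\end{gather}
{\rm (b)} If $\rho,\trho\in C^4(\T^2)$ have $C^2$--norm at most
$\varepsilon\le r/2$, and $w:=\rho-\trho$, then
\[
  \big|\big(G(\rho)-G(\trho)+Aw\,\big|\,\phi\big)\big|
  \le C\varepsilon\,\|w\|_{H^2}\|\phi\|_{H^2},\qquad\phi\in H^2,
\]
where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
(a) The mean curvature is affine in the second derivatives of $\rho$, with
coefficients depending smoothly on $(\rho,\partial\rho)$. Hence $G(\rho)$ is
affine in the third and fourth derivatives, with coefficients depending
smoothly on $\jet\rho$. Therefore
\[
  G(c(p)+v)+Av=\sum_{|\beta|=3,4}b_\beta(p,\theta,\jet v)\,\partial^\beta v
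  +b(p,\theta,\jet v)
\]
with smooth $b_\beta$ and $b$. By \eqref{cyl}, $b(p,\theta,0)=0$. So
\eqref{factor} holds if we set
\[
  b_\beta(p,\theta,\zeta):=\int_0^1(\partial_{\zeta_\beta}b)(p,\theta,\tau\zeta)\,d\tau,
  \qquad|\beta|\le2 .
\]
Taking $p=0$ in \eqref{factor} and linearizing at $v=0$ gives $B(0,0)=0$.
Finally, by the fundamental theorem of calculus, each coefficient of
$B(p,v)-B(\tilde p,\tilde v)$ is the scalar product of
$(p-\tilde p,\jet(v-\tilde v))$ with a function bounded in $C^\alpha$.
Since $C^\alpha$ is an algebra, \eqref{Lip} follows.

(b) Integrating by parts twice, we obtain
\[
  (G(\rho)|\phi)=\int_{\T^2}\cH(\rho)\,
  \partial_j\big(\sqrt\g\,g^{ij}\partial_i(\phi/R)\big)
  =\int_{\T^2}F(\jet\rho)\cdot\jet\phi ,
\]
where $F:\{\zeta\in\R^6:\zeta_0>-r\}\to\R^6$ is smooth. Linearizing at $0$
gives $-(Aw|\phi)=\int F'(0)\jet w\cdot\jet\phi$. The mean value theorem yields
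the pointwise bound
\[
  |F(\jet\rho)-F(\jet\trho)-F'(0)\jet w|\le C\varepsilon\,|\jet w|,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Existence and Uniqueness of Small Solutions}

\subsection{A Monotone Quadratic Form}

Let $\gamma\in\R$ not be an eigenvalue of $A$. Let $U_\gamma$ be the Fourier
multiplier with symbol $\sign(\gamma-a)$, and put
\[
  Q_\gamma(w):=(U_\gamma w|w).
\]
The operator $U_\gamma$ is self--adjoint on $L_2$ and is an isometry of both
$L_2$ and $H^2$. In particular, $Q_\gamma(w)\le\|w\|_{L_2}^2$.

\begin{lemma}[monotonicity]\label{cone}
There is $\varepsilon_\gamma>0$ with the following property. If two solutions
$\rho,\trho$ have $C^2$--norm less than $\varepsilon_\gamma$ on some time
interval, then $e^{2\gamma t}Q_\gamma(\rho(t)-\trho(t))$ is nondecreasing on
that interval.
\end{lemma}

\begin{proof}
The function $\gamma-a$ has no zero in $\Z^2$, and $a(k)$ is comparable to
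$|k|^4$ for large $k$. So $|\gamma-a(k)|\ge\nu(1+|k|^2)^2$ on $\Z^2$ for some
$\nu>0$, and Parseval's identity gives
$((\gamma-A)w|U_\gamma w)\ge\nu\|w\|_{H^2}^2$. Let $w:=\rho-\trho$.
For $t>0$, Lemma~\ref{structure}(b) with $\phi=U_\gamma w$ yields
\begin{align*}
  \frac12\frac d{dt}Q_\gamma(w)+\gamma Q_\gamma(w)
  &=\big((\gamma-A)w\,\big|\,U_\gamma w\big)
    +\big(G(\rho)-G(\trho)+Aw\,\big|\,U_\gamma w\big)\\
  &\ge(\nu-C\varepsilon_\gamma)\|w\|_{H^2}^2 .
\end{align*}
This is nonnegative if $\varepsilon_\gamma$ is small.
\end{proof}

\subsection{The Linear Problem}

We construct solutions in two settings at once, a global one for stability and
a local one for instability:
\begin{itemize}
\item[(G)] $r>1$, $\ 0<\omega<\lambda(r)$, $\ J=[0,\infty)$, and $P$ is the
  orthogonal projection onto $N$;
\item[(L)] $r>0$, $\ \omega=-r^{-4}$, $\ J=[0,1]$, and $P=0$.
\end{itemize}
In both, $AP=0$, the eigenvalues of $A$ on $\ker P$ exceed $\omega$, and
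$e^{-\omega t}$ is bounded on~$J$.

Let $\cD$ be the space of smooth functions on $J\times\T^2$ with bounded
support; they need not vanish at the endpoints of $J$. Let $\E_0$ and $\E_1$ be
the completions of $\cD$ in the norms
\[
  \|f\|_{\E_0}:=\sup_{t\in\dot J}e^{\omega t}t^{1-\mu}\|f(t)\|_\alpha,\qquad
  \|v\|_{\E_1}:=\sup_{t\in\dot J}e^{\omega t}
    \big(\|v(t)\|_s+t^{1-\mu}\|v(t)\|_{4+\alpha}\big).
\]
By uniform convergence, $\E_0\subset C_{1-\mu}(J,bc^\alpha)$ and
$\E_1\subset C(J,bc^s)\cap C_{1-\mu}(J,bc^{4+\alpha})$.

Fix a smooth radial function $\varphi$ on $\R^2$ with $\varphi=1$ for
$|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Let $\Pi_0$ be the Fourier
multiplier with symbol $\varphi$, and let $\Pi_j$, $j\ge1$, have the symbol
$\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$. For noninteger $\sigma>0$ one has the
classical equivalence of norms
\begin{equation}\label{LP}
  \|u\|_\sigma\simeq\sup_{j\ge0}2^{j\sigma}\|\Pi_ju\|_\infty ,
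\end{equation}
see \cite[Section 2.5.7]{Tr83}. We apply it only to smooth periodic functions
on $\R^2$.

\begin{prop}[linear estimate]\label{linear}
In either setting there is a bounded linear operator
$S:\E_0\times bc^s\to\ran P\times\E_1$ such that $(p,v)=S(f,u)$ satisfies
$v\in C^1(\dot J,bc^\alpha)$ and
\begin{equation}\label{lin}
  v_t+Av=f\ \text{ on }\dot J,\qquad p+v(0)=u .
\end{equation}
\end{prop}

\begin{proof}
It suffices to define and bound $S$ for $f\in\cD$ and smooth $u$. Indeed, such
data are dense, and \eqref{lin} passes to the limit because $v_t=f-Av$
converges in $bc^\alpha$, locally uniformly on $\dot J$.

Let $e^{-tA}$ be the multiplier with symbol $e^{-ta}$. Put
$K(t):=e^{-tA}(1-P)$ for $t\ge0$ and $K(t):=-P$ for $t<0$, and define
\[
  p:=Pu+\int_JPf(\tau)\,d\tau,\qquad
  v(t):=K(t)u+\int_JK(t-\tau)f(\tau)\,d\tau .
\]
Then $v$ is smooth, and \eqref{lin} holds mode by mode. In setting (G), once
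$t$ is past the support of $f$ we have $Pv=0$ and $v_t+Av=0$, so all
derivatives of $v$ are $O(e^{-\lambda(r)t})$. Cutting off in time shows that
$v\in\E_1$; in setting (L), $v\in\cD$. Now assume
$\|f\|_{\E_0}+\|u\|_s\le1$. Then $|p|\le C$, since
$e^{-\omega\tau}\tau^{\mu-1}$ is integrable over $J$.

To bound $v$, we claim that there are $C,\kappa>0$ such that, with
$\kappa_j:=16^j\kappa$,
\begin{equation}\label{block}
  e^{\omega t}\|K(t)\Pi_jh\|_\infty\le Ce^{-\kappa_j|t|}\|\Pi_jh\|_\infty,
  \qquad t\in\R,\ j\ge0,\ h\in C^\infty(\T^2).
\end{equation}
Each $\Pi_j$ involves finitely many modes, and on each mode $e^{\omega t}K(t)$
decays exponentially in $|t|$. Hence we may assume that $j$ is large. Then
$P\Pi_j=0$, so we may also assume $t\ge0$. Choose
$\chi\in C_c^\infty(\R^2\setminus\{0\})$ with $\chi=1$ for $1/2\le|\xi|\le2$.
The quartic polynomials $a_j(\xi):=16^{-j}(a(2^j\xi)-\omega)$ converge to
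$(\xi_1^2+r^{-2}\xi_2^2)^2$. So for small $\kappa$ and all large $j$ we have
$a_j\ge2\kappa$ on the support of $\chi$, and
$\psi:=\chi\exp(-16^jt\,a_j)$ satisfies
\[
  \|\psi\|_{C^4}\le C(1+16^jt)^4e^{-2\kappa_jt}\le Ce^{-\kappa_jt}.
\]
Its inverse Fourier transform therefore obeys
$|\check\psi(y)|\le Ce^{-\kappa_jt}(1+|y|)^{-4}$. On the range of $\Pi_j$, the
operator $e^{\omega t}K(t)$ has the symbol $\psi(2^{-j}\xi)$. It is thus
convolution over $\R^2$ with $4^j\check\psi(2^j\cdot)$, whose $L_1$--norm is at
most $Ce^{-\kappa_jt}$. This proves \eqref{block}.

From \eqref{LP}, \eqref{block}, and $2^{js}=2^{j\alpha}16^{j\mu}$ we get
\begin{align*}
  2^{j\alpha}e^{\omega t}\|\Pi_jv(t)\|_\infty
  &\le C\kappa_j^{-\mu}e^{-\kappa_jt}
     +C\int_0^\infty e^{-\kappa_j|t-\tau|}\tau^{\mu-1}\,d\tau\\
  &\le C\kappa_j^{-\mu}(1+\kappa_jt)^{\mu-1}
   \le C\min\{16^{-j\mu},\,16^{-j}t^{\mu-1}\}.
\end{align*}
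In the second step we rescaled $\tau$ and used
$\int_0^\infty e^{-|T-\tau|}\tau^{\mu-1}d\tau\le C(1+T)^{\mu-1}$. This is clear
for $0\le T\le1$, and follows for $T\ge1$ by splitting the integral at $T/2$.
By \eqref{LP}, the two entries of the minimum bound the two parts of
$\|v\|_{\E_1}$.
\end{proof}

\subsection{The Nonlinear Problem}

\begin{prop}[existence and uniqueness]\label{existence}
In either setting there are $\delta,M>0$ such that, for each $\rho_0\in bc^s$
with $\|\rho_0\|_s<\delta$, problem \eqref{SD} has a solution on $J$ of the form
\[
  \rho=c(p)+v,\qquad (p,v)\in\ran P\times\E_1,\qquad
  |p|+\|v\|_{\E_1}\le M\|\rho_0\|_s .
\]
Any solution with initial value $\rho_0$ agrees with $\rho$ wherever both are
defined.
\end{prop}

\begin{proof}
Give $Z:=\ran P\times\E_1$ the norm $\|z\|:=|p|+\|v\|_{\E_1}$, where $z=(p,v)$.
For small $z$ set
\[
  \cR(z):=\big(B(p,v)v,\ p-c(p)\big).
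\]
Since $s\ge2+\alpha$ and $e^{-\omega t}$ is bounded on $J$, we have
$\sup_J\|v(t)\|_{2+\alpha}\le C\|v\|_{\E_1}$. Write
\[
  B(z)v-B(\tilde z)\tilde v=B(z)(v-\tilde v)+(B(z)-B(\tilde z))\tilde v .
\]
Then \eqref{Lip}, $B(0)=0$, and \eqref{cyl} give
\begin{equation}\label{quadratic}
  \|\cR(z)-\cR(\tilde z)\|_{\E_0\times bc^s}
  \le C(\|z\|+\|\tilde z\|)\,\|z-\tilde z\| .
\end{equation}
As $B(p,v)v\in\cD$ when $v\in\cD$, this estimate also shows that $\cR$ takes its
values in $\E_0\times bc^s$.

By \eqref{quadratic}, $S\cR$ has Lipschitz constant $1/2$ on some ball
$\|z\|\le d$, and $\cR(0)=0$. Put $M:=2\|S\|$ and take $\delta\le d/M$. Then
\[
  z\mapsto S\cR(z)+S(0,\rho_0)
\]
is a contraction of this ball into itself. Its fixed point satisfies
$\|z\|\le M\|\rho_0\|_s$ and
\[
  v_t=-Av+B(p,v)v\in\E_0,\qquad c(p)+v(0)=\rho_0 .
\]
By \eqref{factor}, $\rho:=c(p)+v$ is a solution.

For uniqueness, take $\gamma:=-r^{-4}$, so that
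$Q_\gamma(w)=-\|w\|_{L_2}^2$. After decreasing $\delta$, we have
$\|\rho(t)\|_{C^2}<\varepsilon_\gamma$ on $J$. Suppose that a solution $\trho$
agrees with $\rho$ on $[0,t_1]$, where $t_1\ge0$, and that both are defined
beyond $t_1$. By continuity, $\|\trho(t)\|_{C^2}<\varepsilon_\gamma$ on a
slightly longer interval. There, by Lemma~\ref{cone},
$e^{2\gamma t}\|\rho-\trho\|_{L_2}^2$ is nonincreasing, hence zero. Since the
set of times at which $\rho=\trho$ is closed, the assertion follows.
\end{proof}

\section{Stability and Instability of Cylinders}

\subsection{The Main Result}

\begin{thm}[stability and instability]\label{main}
Let $\alpha\in(0,1)$ and $\mu\in[1/2,1]$, with $s=4\mu+\alpha\notin\Z$.
\begin{itemize}
\item[{\rm (a)}] Let $r>1$ and $0<\omega<\lambda(r)$. There are $\delta,M>0$
such that every $\rho_0\in bc^s$ with $\|\rho_0\|_s<\delta$ gives rise to a
unique global solution $\rho$ of \eqref{SD}, and
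\begin{equation}\label{decay}
  \|\rho(t)-\brho\|_s\le Me^{-\omega t}\|\rho_0\|_s,\qquad t\ge0,
\end{equation}
for a cylinder $\brho=c(p)$ with $|p|\le M\|\rho_0\|_s$. The radius $\bar r$ of
this cylinder is determined by $2\pi^2\bar r^2=\Vol(\brho)=\Vol(\rho_0)$.
\item[{\rm (b)}] Let $0<r<1$. Then $\rho=0$ is unstable in $bc^s$. More
precisely, there is $\varepsilon>0$ such that, whenever $\rho_0=\eta\cos x$ with
$\eta\in\R$ and $0<\|\rho_0\|_s<\varepsilon$, the solution satisfies
$\|\rho(t)\|_s=\varepsilon$ at some finite time.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Proposition~\ref{existence} in setting (G). Estimate \eqref{decay} is
contained in the bound for $\|v\|_{\E_1}$. The formula for $\bar r$ follows by
letting $t\to\infty$ in $\Vol(\rho(t))=\Vol(\rho_0)$.

(b) The eigenvalue of $A$ belonging to $\cos x$ is $1-r^{-2}<0$. Choose
$\gamma\in(1-r^{-2},0)$ which is not an eigenvalue, so that
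$Q_\gamma(\rho_0)=\|\rho_0\|_{L_2}^2>0$. Take $\delta$ from
Proposition~\ref{existence} in setting (L), and choose $\varepsilon\le\delta$
such that $\|u\|_s<\varepsilon$ implies $\|u\|_{C^2}<\varepsilon_\gamma$.

Suppose that $\|\rho(t)\|_s$ never reaches $\varepsilon$. Then we can restart
the solution at the times $\frac12,1,\frac32,\dots$, each time for one unit of
time, and the overlapping pieces agree by uniqueness. So $\rho$ is global, with
$\|\rho(t)\|_s<\varepsilon$ for all $t$. But Lemma~\ref{cone} with $\trho=0$
gives
\[
  \|\rho(t)\|_{L_2}^2\ge Q_\gamma(\rho(t))
  \ge e^{-2\gamma t}\|\rho_0\|_{L_2}^2\to\infty ,
\]
a contradiction.
\end{proof}

\subsection{The Rate of Convergence}

It remains to show that no other rate is possible in Theorem~\ref{main}(a).

\begin{prop}[sharpness]\label{sharp}
Let $r>1$ and $\omega\ge\lambda(r)$. There are smooth initial values,
arbitrarily small in $bc^s$, whose solutions converge to a cylinder $\brho$ and
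satisfy $e^{\omega t}\|\rho(t)-\brho\|_{L_2}\to\infty$. In particular,
\eqref{decay} fails for every choice of $\delta$ and $M$.
\end{prop}

\begin{proof}
First let $\omega>\lambda(r)$, and choose $\gamma\in(\lambda(r),\omega)$ which
is not an eigenvalue of $A$. Take $h\in\{\cos x,\cos2\theta\}$ with
$Ah=\lambda(r)h$, and let $\rho_0:=\eta h$ with small $\eta>0$. By
Theorem~\ref{main}(a), applied with the rate $\lambda(r)/2$, the solution stays
$O(\eta)$ in $C^2$ and converges to $\brho=c(p)$, where $|p|=O(\eta)$.
By \eqref{cyl}, $\rho_0-\brho=\eta h-p+O(\eta^2)$ in $L_2$. The functions $h$
and $p$ are orthogonal, and $U_\gamma$ fixes both. Hence, for small $\eta$,
\[
  Q_\gamma(\rho_0-\brho)=\eta^2\|h\|_{L_2}^2+\|p\|_{L_2}^2+O(\eta^3)>0 .
\]
Lemma~\ref{cone} with $\trho=\brho$ gives
$\|\rho(t)-\brho\|_{L_2}^2\ge e^{-2\gamma t}Q_\gamma(\rho_0-\brho)$. Since
$\gamma<\omega$, the claim follows.

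Now let $\omega=\lambda(r)$. The function $\lambda$ is strictly increasing on
$(1,2]$ and strictly decreasing on $[2,\infty)$. So there are radii $r'>1$,
arbitrarily close to $r$, with $\lambda(r')<\omega$. Apply the first case to
$\mathcal C_{r'}$, and add the constant $r'-r$ to obtain height functions
over $\Cr$.
\end{proof}

\begin{rem}
(a) No classification of equilibria was used. Instead, one follows from the
theorem: for $r>1$, an equilibrium that is small in $bc^s$ equals its own limit
in \eqref{decay}, and is therefore a cylinder. This is the fact for which a
center manifold is constructed in \cite[Theorem 4.2]{LS16}.
\smallskip\\
(b) The argument is short because small solutions only require estimates for
the constant coefficient operator $A$. It does not give the well--posedness
results for large or nonperiodic data in \cite[Section 3]{LS16}, which the
stability theorem does not need, nor the later extension to data in
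$bc^{1+\alpha}$ obtained in \cite{LS20}.
\end{rem}

\end{document}
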